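# An entropy threshold for low-latency relaying in networks of noisy links

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks when a network of independent discrete memoryless links, without feedback, performs near capacity as well as its minimum cut taken alone. We consider networks with a unique minimum cut that no link crosses backwards, and cut links from a class that includes every noisy binary-input channel of positive capacity. The network attains the dispersion and the moderate-deviations constant of the cut if and only if its receiving side can carry, for each cut link, a flow equal to the entropy of the minimal sufficient statistic of that link's output. This entropy is strictly larger than the capacity of the link. For line networks, the result determines when the delay amplification factor of Ogbe, Wang and Love tends to one at capacity. In particular, a binary symmetric channel followed by a better, but still noisy, binary symmetric channel is strictly worse than the same two links in the opposite order.

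**Index Terms.** Relay Network, Low Latency, Channel Dispersion, Moderate Deviations, Delay Amplification Factor, Compress-and-Forward

## I. Introduction

Remote control, interactive video and industrial networking need high rates together with short deadlines, and their data usually crosses several links. The capacity of such a network is that of its minimum cut [1]. Capacity, however, does not say how long the destination must wait. On a single link this is governed by the dispersion $V$. With error probability $\epsilon$, $n$ channel uses carry $nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+o(\sqrt n)$ nats [2], [3]. At a rate $\delta$ below capacity, the error probability is about $\exp(-n\delta^2/2V)$ [4], [5].

There are two classical ways to operate a relay [6]. Decode-and-forward removes the noise, but it must wait for the end of a block, and short blocks are less reliable. Compress-and-forward need not wait, but it spends downstream capacity on describing noise. Error exponents for both were derived in [7], and second-order bounds for the Gaussian degraded relay channel were given in [8]. In [9], transcoding was proposed as a way to reduce the waiting time.

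In [10], Ogbe, Wang and Love measured the cost of relaying along a line by the *delay amplification factor* (DAF), the ratio between the error exponent of the bottleneck and that of the whole line. They showed that it can be made to tend to one at capacity when the bottleneck is the last hop. They obtained the same conclusion for any position of the bottleneck when stop feedback and variable-length codes are allowed.

However, this leaves open the case in which there is no feedback and other links follow the bottleneck. Those links have spare capacity, so one might expect them to cost nothing. To our knowledge, no converse excluded this possibility.

In this work we settle that case, under a mild assumption on the bottleneck channel. The DAF tends to one exactly when every later link has capacity at least the entropy of the minimal sufficient statistic of the bottleneck output. The same threshold decides whether the dispersion of the bottleneck is attained, and it extends to networks whose minimum cut contains several links.

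### A. Related Works and Applications

For two identical channels in tandem, one-hop and two-hop exponents were compared in [11], [12] for a fixed number of messages and in the zero-rate limit. Our results concern rates near capacity.

Our threshold resembles the answer to Cover's problem, which asks how fast the relay link of a primitive relay channel must be to match an unlimited one [13]–[15]. In particular, Liu [14] expresses that critical rate through equivalence classes of outputs. There, the message rate exceeds the capacity of the channel to the relay by a constant, and the loss is of first order. Here the message rate tends to the capacity of the bottleneck, so a first-order argument shows only that the later links need that same capacity.

Our converse uses four known ideas: change of measure as in [4], a Fano-type inequality for large error probabilities [16], [17], the area theorem for extrinsic information [18], and independent samples from a posterior distribution, known as replicas [19]. We prove the forms that we need.

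The threshold is relevant when a fast link or a fronthaul is placed behind a noisy access link. It gives the exact rate above which that second stage causes no second-order loss.

## II. System Model and Main Results

Logarithms are natural, except in numerical examples, which are in bits. We write $Y^t=(Y_1,\dots,Y_t)$, and $Y_{\sim j}$ for this vector without its $j$th entry. For a channel $W$, we write $W_x=W(\cdot|x)$, and $\pi W$ for the output law under the input law $\pi$. The standard normal distribution function is $\Phi$. The letter $K$ denotes constants that depend only on the network and may change from line to line.

A network is a finite directed multigraph with a source $s$ and a destination $d$. Each link $e$ is a discrete memoryless channel $W_e$ of capacity $C_e$, whose output is a function of its input and of a noise variable. The noise is independent across links and slots. In each slot, a node chooses its inputs as functions of what it received in earlier slots and, at the source, of the message.

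For a set $A$ of nodes, let $c(A)$ be the total capacity of the links leaving $A$. The capacity of the network is $C=\min\{c(A): s\in A,\ d\notin A\}$. We make two assumptions.

- **(A1)** The minimum is attained by exactly one set $\Omega$, and no link enters $\Omega$. We denote by $F$ the set of links leaving $\Omega$.
- **(A2)** Each $e\in F$ has $C_e>0$, a unique capacity-achieving input law $P_e$, and an output symbol that has positive probability under every input.

A line with a unique weakest link satisfies (A1). Assumption (A2) holds for every binary-input channel with $0<C_e<\ln2$, for erasure channels with erasure probability in $(0,1)$, and for channels with positive entries and at least two rows, all linearly independent.

For $e\in F$, let $Q_e=P_eW_e$. We discard unreachable outputs, so that $Q_e>0$. Define
$$i_e(x;y)=\ln\frac{W_e(y|x)}{Q_e(y)},\qquad V_e=\operatorname{Var} i_e(X_e;Y_e),\qquad V=\sum_{e\in F}V_e,$$
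where $(X_e,Y_e)\sim P_e\times W_e$. Recall that $D(W_{e,x}\|Q_e)\le C_e$, with equality on the support of $P_e$ [20].

**Definition 1 (Code).** An $(n,N,M,\epsilon)$ code conveys a message $U$, uniform on $M$ values, in $N$ slots with average error probability at most $\epsilon$. Each link is active in one window of $n\le N$ consecutive slots, and the links of $F$ share the same window. If $N=n$, we speak of an $(n,M,\epsilon)$ code. For such codes, $M^*(n,\epsilon)$ is the largest possible $M$, and $\epsilon^*(n,R)$ is the least error probability subject to $\ln M\ge nR$.

**Definition 2 (Reduced output).** Two outputs of $e\in F$ are equivalent if they induce the same posterior law of $X_e$. The reduced output $\bar Y_e$ is the class of $Y_e$, and $H_e=H(\bar Y_e)$.

**Remark 1.** We have $V_e>0$. Otherwise $i_e(x;y)=C_e$ at the common output $y$ for every $x$ in the support of $P_e$, and averaging $e^{i_e(x;y)}$ over $P_e$ gives $C_e=0$. We also have $H_e-C_e=H(\bar Y_e|X_e)>0$. Otherwise $i_e(X_e;Y_e)$ would be a function of $X_e$, hence equal to $C_e$.

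**Definition 3 (Entropy condition).** Let $F(A)$ be the set of links of $F$ that end in $A$. The entropy condition holds if
$$c(A)\ \ge\sum_{e\in F(A)}H_e\qquad\text{for every }A\subseteq\Omega^c\setminus\{d\}.$$

**Definition 4 (Delay amplification factor).** Let $E(R)$ be the supremum of $\liminf(-\ln\epsilon)/N$ over sequences of $(n,N,M,\epsilon)$ codes with $n\to\infty$ and $\ln M\ge nR$. For a line, $\mathrm{DAF}(R)=E_r(R)/E(R)$. Here $E_r$ is the random-coding exponent of the bottleneck, which satisfies $E_r(R)\sim(C-R)^2/2V$ as $R\uparrow C$ [4], [20].

We call a sequence of pairs $(n,\delta)$ *moderate* if $\delta>0$, $\delta\to0$ and $n\delta^2\to\infty$.

Let $W$ be the product of the channels in $F$. Fix the noise of the links inside $\Omega$ at a value that does not increase the average error. By (A1), any network code then becomes a length-$n$ code for $W$ with a randomized decoder. The point-to-point converses [2]–[5] therefore give the cut-set bounds
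$$\ln M\le nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+o(\sqrt n)\qquad\text{for fixed }\epsilon\in(0,1),\tag{1}$$
$$-\ln\epsilon\le(1+o(1))\frac{n\delta^2}{2V}\qquad\text{if }\ln M\ge n(C-\delta)\text{ and }(n,\delta)\text{ is moderate}.\tag{2}$$

**Theorem 1.** *Assume (A1) and (A2).*

*(i) If the entropy condition holds, then for every $\epsilon\in(0,1)$ and along every moderate sequence,*
$$\ln M^*(n,\epsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+o(\sqrt n),\qquad \frac{-\ln\epsilon^*(n,C-\delta)}{n\delta^2}\to\frac1{2V}.$$

*(ii) If it fails, then there is $\sigma<1/2V$ such that, for every $\epsilon\in(0,1)$ and along every moderate sequence,*
$$\limsup_{n\to\infty}\frac{\ln M^*(n,\epsilon)-nC}{\sqrt n}<\sqrt V\,\Phi^{-1}(\epsilon),\qquad \limsup\frac{-\ln\epsilon^*(n,C-\delta)}{n\delta^2}\le\sigma .$$

**Corollary 1.** *Consider a line whose unique weakest link $e$ satisfies (A2). If every later link has capacity at least $H_e$, then $\lim_{R\uparrow C}\mathrm{DAF}(R)=1$. Otherwise $\liminf_{R\uparrow C}\mathrm{DAF}(R)>1$.*

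## III. Proposed Scheme

We first state what the scheme achieves. We then explain its main ideas, give an example, and present the construction. Let $S_m$ denote a sum of $m$ independent copies of $\sum_{e\in F}i_e(X_e;Y_e)$, with the links independent.

**Theorem 2.** *Suppose that the entropy condition holds. There are constants $K$ and $\theta_0>0$ with the following property. Fix $\theta\in(0,\theta_0)$, and let $n\to\infty$, $1\le\ell=o(n)$ and $g=o(n)$. For large $n$ there are $(n,M,\epsilon)$ codes with*
$$\ln M\ge nC-g-K\sqrt{\theta n\ell}-o(\sqrt{n\ell}),\qquad \epsilon\le\Pr[S_{n_0}\le n_0C-g]+3e^{-\ell},$$
*where $n_0=(1-\theta)n-o(n)$ does not depend on $g$.*

**Corollary 2.** *Part (i) of Theorem 1 holds.*

*Proof.* The upper bounds are (1) and (2). For fixed $\epsilon$, take $\epsilon'<\epsilon$, a constant $\ell$ with $3e^{-\ell}<\epsilon-\epsilon'$, and $g=-\sqrt{n_0V}\,\Phi^{-1}(\epsilon')$. The central limit theorem gives
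$$\liminf\frac{\ln M^*(n,\epsilon)-nC}{\sqrt n}\ge\sqrt{(1-\theta)V}\,\Phi^{-1}(\epsilon')-K\sqrt{\theta\ell}.$$
Let $\theta\to0$ and then $\epsilon'\to\epsilon$.

For a moderate sequence, take $\ell=n\delta^2/V$ and $g=(1-K\sqrt{\theta/V}-\theta)n\delta$, with $\theta$ small. Then $\ln M\ge n(C-\delta)$ for large $n$, and Bernstein's inequality gives $-\ln\epsilon\ge(1-o(1))g^2/2nV$. Let $\theta\to0$. ∎

### A. Main Ideas

*1) Encoding before the message is known.* The nodes that feed the cut cannot wait for the whole message. The source sends them a stream of random labels of the message, and they apply a tree code to this stream. Sequential encoding is also how [10] treats a bottleneck in the last hop.

*2) Forwarding without decoding.* For most of the time, the nodes behind the cut forward their reduced outputs without loss, as in compress-and-forward [6]. The destination can then decode all links of the cut jointly.

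*3) Decoding at the end.* If the entropy condition holds with equality, forwarding builds a small backlog. In the last $\theta n$ slots, the nodes behind the cut decode blocks of geometrically decreasing length. This lowers their outgoing rate from $H_e$ to $C_e$ and clears the backlog.

### B. Example

Consider a binary symmetric channel with capacity $1/2$ bit, followed by a noisy link with capacity exactly one bit. Here $H_e=1$ bit. The second link is reliable at a rate $1-\zeta$, so forwarding leaves a backlog of about $\zeta n$ bits. During the last $\theta n$ slots, the relay produces only about $\theta n/2$ bits. The backlog therefore disappears if $\zeta$ is small compared with $\theta$. The price of decoding the final blocks separately is of order $\sqrt{\theta n}$, which is negligible against $\sqrt n$ as $\theta\to0$.

### C. Code Parameters

Time is divided into frames of $b=\lceil n^{1/4}\ell^{3/4}\rceil$ slots, so that
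$$\ell+\ln n=o(b),\qquad b=o(\sqrt{n\ell}).$$
We call a probability *negligible* if it is $O(ne^{-\kappa b})$ for some $\kappa>0$, which may depend on $\theta$. A negligible probability is $o(e^{-\ell})$.

If $s\in A\subsetneq\Omega$, then $c(A)>C$. Hence the links from $A$ to $\Omega\setminus A$ have more capacity than the links of $F$ that start in $\Omega\setminus A$. By the max-flow min-cut theorem, there are $\gamma>0$ and a flow inside $\Omega$ that brings $C_e+4\gamma$ from $s$ to the start of each $e\in F$. Likewise, the entropy condition gives a flow inside $\Omega^c$ that takes $H_e$ from the end of each $e\in F$ to $d$.

Fix $\rho\in(0,1)$ with $C_e<\rho H_e$ for all $e\in F$. Choose $\theta_0<1$ so that $\theta C_e\le\gamma(1-\theta)/2$ for $\theta<\theta_0$. Given $\theta$, choose $\zeta>0$ so small that $r_e=H_e-\zeta$ satisfies
$$C_e\le\rho r_e,\qquad 2\zeta+\theta C_e\le\theta r_e\qquad(e\in F).\tag{3}$$

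Decompose the two flows into paths and reduce their values to $C_e+3\gamma$ and $r_e$. Every link that they use now operates strictly below capacity. In each frame, such a link uses a block code with exponentially small maximal error probability, and the next node decodes and forwards. This gives *pipes* of the stated rates, with delay $O(b)$, which fail with negligible probability. We analyze the scheme assuming that they do not fail.

The cut starts transmitting after a delay of $O(b)$ slots. It has a *main phase* of $n_0=Bb$ slots, followed by *tail blocks* of lengths
$$n_k=\lfloor\theta n(1-\rho)\rho^{k-1}\rfloor,\qquad k=1,\dots,k_0,$$
where $k_0=O(\ln n)$ is the last index with $n_k\ge b$. The tail has total length $\theta n-O(b)$. We take $n_0=(1-\theta)n-O(b)$, leaving enough slots for the $O(b)$ delays at both ends.

### D. Source-to-Cut Encoding

The message consists of a main message and one independent tail message for each pair $(e,k)$. The main message takes
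$$M_0=\left\lfloor e^{n_0C-g-\ell}(B+1)^{-|F|}\right\rfloor$$
values. For each value $u$ and each $e\in F$, draw labels $a_{e,1}(u),\dots,a_{e,B}(u)$ independently and uniformly from a set of size $\lceil e^{(C_e+\gamma)b}\rceil$. For each string of at most $B$ labels, draw an independent block of $b$ symbols, i.i.d. according to $P_e$. In frame $\beta$, link $e$ carries the block assigned to $(a_{e,1}(u),\dots,a_{e,\beta}(u))$.

Tail block $k$ on link $e$ uses an ordinary block code. By the threshold random-coding bound [3] and Hoeffding's inequality, it can carry between $n_kC_e-K\sqrt{n_k(\ell+k)}$ and $n_kC_e$ nats with error probability at most $e^{-\ell-k}/|F|$. The total error probability of the tail is thus at most $e^{-\ell}$. Since $\sum_k\sqrt{n_k(\ell+k)}\le K\sqrt{\theta n\ell}$, we obtain
$$\ln M\ge nC-g-K\sqrt{\theta n\ell}-O(b),$$
as claimed.

The pipe to the start of $e$ carries the labels at rate at most $C_e+2\gamma$. Its remaining rate $\gamma$ delivers all tail messages of $e$ before the main phase ends, by the choice of $\theta_0$.

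### E. Cut-to-Destination Encoding

After each frame of the main phase, the node at the end of $e$ describes its $b$ reduced outputs with $(H_e+\zeta)b$ nats. Averaged over the codebook, these outputs are i.i.d., so the descriptions fail with negligible probability. After each tail block, the node decodes the tail message. Descriptions and decoded messages enter a first-in first-out queue served by the pipe of rate $r_e$.

*1) Worst-case backlog.* Measure time from the start of the main phase, and put $n'=n_0+\theta n$. The queue is empty by time $n'+O(b)$ if, for every arrival time $a$, the data arriving at times $a$ or later amount to at most $r_e(n'-a)+O(b)$.

If $a$ is the end of tail block $k$, then $n'-a\ge\theta n\rho^k$. The amount is at most $C_e\theta n\rho^{k-1}+O(\ln n)$, so the first inequality in (3) suffices. If $a\le n_0$, the amount is at most
$$(H_e+\zeta)(n_0-a)+C_e\theta n+O(b)\le r_e(n_0-a)+(2\zeta+\theta C_e)n+O(b),$$
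so the second inequality suffices. All data therefore reach the destination by slot $n$.

*2) Recoverability of the main message.* The destination chooses the $u$ that maximizes $\sum_{e,j}i_e(x_{e,j}(u);Y_{e,j})$. It can compute this score, because $i_e(x;y)$ depends on $y$ only through its class when $P_e(x)>0$.

Write $i_{e,j}$ for the terms of the true message and $S$ for their sum, which has the law of $S_{n_0}$. By Hoeffding's inequality, except with negligible probability,
$$\sum_{j\le b\beta}i_{e,j}\le(C_e+\gamma)b\beta\qquad\text{for all }e\in F,\ 0\le\beta\le B.\tag{4}$$

Condition on the transmitted and received symbols, and consider a wrong message. Let $\beta_e$ be the number of initial labels on link $e$ that it shares with the true message. A given vector $(\beta_e)$ has probability at most $\prod_e e^{-(C_e+\gamma)b\beta_e}$. Given this vector, the later symbols of the wrong codeword are independent, with laws $P_e$. By Markov's inequality, its score reaches $S$ with probability at most $\exp(-\sum_e\sum_{j>b\beta_e}i_{e,j})$.

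Under (4), the product of these two bounds is at most $e^{-S}$. The conditional error probability is hence at most $M_0(B+1)^{|F|}e^{-S}$, which is at most $e^{-\ell}$ when $S>n_0C-g$. Adding the tail errors and the negligible terms, and fixing a codebook at least as good as the average, proves Theorem 2. ∎

## IV. Upper Bound

We begin with an informal example. Let the bottleneck be a binary symmetric channel, and stop the network at a time $t$ close to the deadline. Suppose that the relay's posterior for each input bit is the same as it would be without coding. Draw $k$ messages independently from the relay's posterior. For large $k$, a majority vote among their codewords recovers almost all of the received sequence $Y^t$.

Each of these messages has the same joint law with the relay's transmissions as the true message. Since the deadline is near, each is almost determined by those transmissions. The transmissions therefore almost determine $Y^t$, which requires one bit per slot.

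The proof makes this argument precise. Its main step shows that a code meeting the cut-set bound must still work under a slightly perturbed channel for which the posterior has the supposed form.

We use the reduction that led to (1), so that each message $u$ has a fixed codeword $x^n(u)$ for $W$. Let $P$ and $Q$ be the products of the $P_e$ and of the $Q_e$, and let $\mathcal Y$ be the output alphabet of $W$. Put
$$i(x;y)=\ln\frac{W(y|x)}{Q(y)},\qquad D_x=D(W_x\|Q)\le C,\qquad V_x=\operatorname{Var}_{W_x}i(x;Y).$$
Then $\sum_xP(x)V_x=V$. Let $y_0$ be an output with $W(y_0|x)>0$ for all $x$. By *masking with probability $\alpha$* we mean replacing each output independently by $y_0$ with probability $\alpha$.

The law $P$ is the only capacity-achieving input of $W$. Indeed, the rows of $W_e$ on the support of $P_e$ are linearly independent, since otherwise $P_e$ could be perturbed without changing $Q_e$ or the mutual information. Their tensor products are then independent too. Any capacity-achieving input of $W$ has marginals $P_e$ and output law $Q$, so it equals $P$.

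The first lemma is a variant of results in [16], [17]. It is proved in the Appendix.

**Lemma 1.** *Consider a deterministic code of length $n$ for a memoryless channel with output alphabet $\mathcal Y$. If a possibly randomized decoder recovers every message with probability at least $p>0$, then*
$$I(U;Y^n)\ge\ln M-\ln(2/p)-2\sqrt{|\mathcal Y|n/p}.$$

The second is a form of the area theorem.

**Lemma 2.** *Let $Y^t$ be any random vector in $\mathcal Y^t$, and obtain $\tilde Y^t$ by masking it with probability $\alpha>0$. Then*
$$\sum_{j=1}^t\mathbb E\,D\big(P_{Y_j|\tilde Y_{\sim j}}\,\big\|\,Q\big)\le\frac1\alpha D(P_{Y^t}\|Q^t).$$

*Proof.* Mask the coordinates one at a time, both in $P_{Y^t}$ and in $Q^t$. Before step $j$, let $\mu$ be the conditional law of $Y_j$ given $(\tilde Y_1,\dots,\tilde Y_{j-1},Y_{j+1},\dots,Y_t)$. By joint convexity, masking reduces $D(\mu\|Q)$ to at most $(1-\alpha)D(\mu\|Q)$. By the chain rule, step $j$ therefore lowers the total divergence by at least $\alpha\,\mathbb E D(\mu\|Q)$.

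The vector $\tilde Y_{\sim j}$ is obtained from these conditioning variables by further masking. Convexity thus gives $\mathbb E D(\mu\|Q)\ge\mathbb E D(P_{Y_j|\tilde Y_{\sim j}}\|Q)$. Sum over $j$, and use that the final divergence is nonnegative. ∎

For $e\in F$, let $X_e^{(1)},\dots,X_e^{(k)}$ be conditionally independent samples from the posterior of $X_e$ given $Y_e$, and define
$$I_{e,k}=I\big(Y_e;X_e^{(1)},\dots,X_e^{(k)}\big).$$
The samples depend on $Y_e$ only through $\bar Y_e$. Different classes have different posteriors, so the empirical distribution of the samples identifies $\bar Y_e$ as $k\to\infty$. Hence
$$I_{e,k}\to H_e.\tag{5}$$

**Proposition 1.** *Fix $\tau\in(0,1)$ and put $t=\lfloor\tau n\rfloor$. Consider a sequence of codes with $n\to\infty$, $N/n\to1$ and $\ln M=O(n)$, in which the first $t$ symbols of all codewords have a common type that tends to $P$. Suppose that there are channels $W'\to W$ and $W''$, and positive numbers $\alpha\to0$, such that:*

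*(a) the output $Y^t$ of $W'$ satisfies $D(P_{Y^t}\|Q^t)=o(\alpha n)$;*

*(b) the error probability tends to zero when $W$ is replaced by $W'$ followed by masking with probability $\alpha$ in the first $t$ uses, and by $W''$ in the others.*

*Then, for every $k$ and every $A\subseteq\Omega^c\setminus\{d\}$,*
$$\tau\sum_{e\in F(A)}I_{e,k}\le\tau\,c(A)+Kk(1-\tau).\tag{6}$$

*Proof.* We work under the law in (b). Let $\tilde W$ be $W'$ followed by masking, so that $\tilde W\to W$, and let $\tilde Y^t$ be its outputs. Write $\tilde Y_j=(\tilde Y_{A,j},\tilde Y_{O,j})$, where the first part belongs to $F(A)$ and the second to the other links of $F$.

Given $\tilde Y^t$, draw $U_1,\dots,U_k$ from the posterior of $U$, independently of one another and of everything else. We bound
$$\Delta=I(U_1,\dots,U_k;\tilde Y_A^t\mid\tilde Y_O^t)$$
from both sides.

*Upper bound.* Let $t'=t+o(n)$ be the slot of the $t$th use of the cut. Let $Z_j$ collect the outputs in slot $j$ of the links leaving $A$. Let $\Xi$ be all the noise of the links with both ends in $\Omega^c\setminus A$, and put $G=(\tilde Y_O^t,Z^{t'},\Xi)$.

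The decision of the destination is a function of $G$, of the later values of $Z_j$, and of the later outputs of $F\setminus F(A)$. These later symbols have entropy at most $K(1-\tau)n+o(n)$. By (b) and Fano's inequality,
$$H(U|G)\le K(1-\tau)n+o(n).$$
The variable $G$ is a function of $\tilde Y^t$ and of the noise inside $\Omega^c$, so $U-\tilde Y^t-G$ is a Markov chain. Each pair $(U_l,G)$ therefore has the law of $(U,G)$.

Moreover, $\Xi$ is independent of $\tilde Y^t$, and $Z_j$ depends on $(\tilde Y^t,\Xi,Z^{j-1})$ only through the inputs of the links leaving $A$ in slot $j$. Hence $I(G;\tilde Y_A^t|\tilde Y_O^t)\le t'c(A)$. It follows that
$$\Delta\le I(G;\tilde Y_A^t|\tilde Y_O^t)+\sum_{l=1}^kH(U_l|G)\le\tau n\,c(A)+Kk(1-\tau)n+o(n).\tag{7}$$

*Lower bound.* Let $J$ be independent and uniform on $\{1,\dots,t\}$. Let $\pi$ be the conditional law of $X_J$ given $(J,\tilde Y_{\sim J})$. The corresponding conditional law of the unmasked output $Y_J$ is $\pi W'$. Lemma 2 and (a) give $\mathbb E D(\pi W'\|Q)\to0$, so $\pi W\to Q$ in probability.

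The mean of $\pi$ is the common type, which tends to $P$. Hence the mass of $\pi$ outside the support of $P$ tends to zero in probability. A law on this support with output $Q$ achieves capacity, and so equals $P$. By compactness, $\pi\to P$ in probability.

Write $X_j^{(l)}=x_j(U_l)$. Given $(J,\tilde Y^t)$ with $\tilde Y_J=y$, the symbols $X_J^{(l)}$ are independent with law $\pi(x)\tilde W(y|x)/(\pi\tilde W)(y)$. The joint law of $(\tilde Y_J,X_J^{(1)},\dots,X_J^{(k)})$ therefore converges to
$$Q(y)\prod_{l=1}^k\frac{P(x_l)W(y|x_l)}{Q(y)},$$
which is a product over the links of $F$. Since conditioning reduces entropy,
$$\frac\Delta t\ge H(\tilde Y_{A,J}\mid\tilde Y_{O,J},\tilde Y_{\sim J},J)-H(\tilde Y_{A,J}\mid X_J^{(1)},\dots,X_J^{(k)}).$$
The first term is the mean of a continuous function of $\pi\tilde W$, and tends to $\sum_{e\in F(A)}H(Y_e)$. The second tends to $\sum_{e\in F(A)}H(Y_e|X_e^{(1)},\dots,X_e^{(k)})$. Thus $\Delta\ge t\sum_{e\in F(A)}I_{e,k}-o(n)$. Together with (7), this gives (6). ∎

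It remains to find the perturbed channels.

**Theorem 3.** *Suppose that a sequence of $(n,N,M,\epsilon)$ codes with $n\to\infty$ and $N/n\to1$ satisfies one of the following:*

*(I) $(n,\delta)$ is moderate, $\ln M\ge n(C-\delta)$ and $-\ln\epsilon\ge(1-o(1))n\delta^2/2V$;*

*(II) $\epsilon\in(0,1)$ is fixed and $\ln M\ge nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)-o(\sqrt n)$.*

*Then the entropy condition holds.*

*Proof.* Fix $\tau\in(0,1)$ and put $t=\lfloor\tau n\rfloor$. We verify the hypotheses of Proposition 1 for a subcode. This suffices, because letting $\tau\to1$ and then $k\to\infty$ in (6) gives the entropy condition, by (5).

*The subcode.* By Markov's inequality, at least $M/(n+1)$ messages have error probability at most $(1+1/n)\epsilon$. Among them, keep those with the most frequent pair of types $(P_1,P_2)$ in the first $t$ and the last $n-t$ positions. Keep the same decoder, and let $M$ now denote the size of this subcode. Then $\ln M$ has dropped by $O(\ln n)$. Lemma 1 gives
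$$\ln M-O(\sqrt n)\le I(U;Y^n)\le tI(P_1,W)+(n-t)I(P_2,W)\le nC,$$
where $I(\pi,W)$ is the mutual information under the input law $\pi$. Since $\ln M\ge nC-o(n)$, both $P_1$ and $P_2$ tend to $P$. In particular, $\sum_jV_{x_j}=n(V+o(1))$ for every codeword.

If any channel $W'$ is used in all $n$ positions, then
$$D(P_{Y^t}\|Q^t)\le D(P_{Y^n}\|Q^n)=\sum_{j=1}^n\mathbb E\,D(W'_{X_j}\|Q)-I(U;Y^n).\tag{8}$$

*Two perturbations.* For small $|\lambda|$, define the channel
$$T_\lambda(y|x)=W(y|x)\big(1-\lambda(i(x;y)-D_x)\big).$$
Under $T_\lambda(\cdot|x)$, the mean of $i(x;Y)$ is $D_x-\lambda V_x$. Consequently
$$D(T_\lambda(\cdot|x)\|Q)=D_x-\lambda V_x+O(\lambda^2).\tag{9}$$
Following $T_\lambda$ by masking with probability $\alpha$ gives the channel $W(y|x)(1+f(x,y))$, where
$$f=-\lambda(i-D_x)+\alpha h+O(\alpha|\lambda|),\qquad h(x,y)=\frac{\mathbf 1\{y=y_0\}}{W(y_0|x)}-1.\tag{10}$$
The function $h$ is bounded by (A2). Let $\Gamma$ be its second moment under $P\times W$.

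*Case (I).* We start with a change of measure. Replace the $j$th use of $W$ by $W\cdot(1+f_j)$, with $f_j=O(\delta)$ uniformly. Suppose that, uniformly over the codewords,
$$\limsup\frac1{n\delta^2}\sum_{j=1}^n\mathbb E_{W_{x_j}}f_j(x_j,Y)^2<\frac1V.\tag{11}$$
Under the new law $\tilde{\mathbb P}$, the log-likelihood ratio $\Lambda$ has mean $\frac12\sum_j\mathbb E f_j^2+O(n\delta^3)$ and variance $O(n\delta^2)$. Choose $\sigma<1/2V$ larger than half the left side of (11). Every message then has error probability at most
$$\tilde{\mathbb P}[\Lambda>\sigma n\delta^2]+2\epsilon\,e^{\sigma n\delta^2},$$
which tends to zero by Chebyshev's inequality and (I).

Fix $\eta\in(0,1)$, and take $W'=T_\lambda$ with $\lambda=(1-\eta)\delta/V$. If $W'$ is used in all positions, the left side of (11) is $(1-\eta)^2/V$. Lemma 1 therefore applies under $W'$, with $p=1/2$. By (8) and (9),
$$D(P_{Y^t}\|Q^t)\le n\big(C-\lambda V+o(\delta)\big)-\ln M+O(\sqrt n)\le(\eta+o(1))\,n\delta.$$

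Next choose a constant $a>0$, independent of $\eta$, with $\tau(1+a\sqrt{\Gamma V})^2<1$. Put $\alpha=a\delta$ and $W''=W$. For the channel in (b), equation (10) and Minkowski's inequality bound the left side of (11) by
$$\tau(1+a\sqrt{\Gamma V})^2/V<1/V.$$
Hence (b) holds for each fixed $\eta$. Letting $\eta$ tend to zero sufficiently slowly along the sequence gives (a) and (b) together.

*Case (II).* Take $W'=W$. Lemma 1 and (8) give
$$D(P_{Y^t}\|Q^t)\le nC-\ln M+O(\sqrt n)=O(\sqrt n).\tag{12}$$
Let $S=\sum_ji(X_j;Y_j)$, whose law is the same for all codewords. Let $\mathcal B=\{S>\ln M-\ln n\}$, and let $\mathcal C$ be the event of correct decoding.

Outside $\mathcal B$ we have $W^n(y^n|x^n(u))\le(M/n)Q^n(y^n)$. For each $y^n$, the probabilities with which the decoder outputs the various messages sum to at most one. Therefore $\Pr[\mathcal C\setminus\mathcal B]\le1/n$.

The sum $S$ has independent bounded terms given the message, with mean at most $nC$ and variance $n(V+o(1))$. The central limit theorem and (II) give $\Pr[\mathcal B]\le1-\epsilon+o(1)$. Since $\Pr[\mathcal C]\ge1-\epsilon-o(1)$, we conclude that
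$$\Pr[\mathcal B\setminus\mathcal C]\to0,\qquad\Pr[\mathcal B]\to1-\epsilon.$$
The second limit and Chebyshev's inequality give $\mathbb E S\ge\ln M-O(\sqrt n)$.

Fix a large constant $L$. Put $\alpha=L/\sqrt n$ and $W''=T_{-L^2/\sqrt n}$, and let $\tilde{\mathbb P}$ be the law in (b). Each factor of the likelihood ratio is $1+O(L^2/\sqrt n)$ and has mean one. The second moment of this ratio is thus bounded as $n\to\infty$. By the Cauchy–Schwarz inequality, $\tilde{\mathbb P}[\mathcal B\setminus\mathcal C]\to0$.

Masking changes the mean of $S$ by $O(L)\sqrt n$, while $W''$ raises it by $(1-\tau)(V+o(1))L^2\sqrt n$. The variance remains $O(n)$, with a constant independent of $L$. Hence $\limsup\tilde{\mathbb P}[\mathcal B^c]=O(L^{-4})$, and the same bound holds for the error probability. Let $L$ tend to infinity sufficiently slowly along the sequence. Then (b) holds, and (12) gives (a), since $\alpha n=L\sqrt n$. ∎

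*Proof of Theorem 1(ii).* If the first inequality failed for some $\epsilon$, a subsequence of optimal codes would satisfy (II). If no suitable $\sigma$ existed, then for each $m$ there would be a code with $\delta\le1/m$, $n\delta^2\ge m$, $\ln M\ge n(C-\delta)$ and $-\ln\epsilon\ge(1/2V-1/m)n\delta^2$. These codes would satisfy (I). In both cases, Theorem 3 would give the entropy condition. ∎

*Proof of Corollary 1.* On a line, the entropy condition says exactly that each later link has capacity at least $H_e$.

Suppose that $E(R_m)/(C-R_m)^2\to\xi\ge1/2V$ for some rates $R_m\uparrow C$, and put $\delta=C-R_m$. Choosing a sufficiently long code for each $m$, we obtain a moderate sequence with $-\ln\epsilon/(N\delta^2)\to\xi$. Since $N\ge n$, the bound (2) forces $\xi=1/2V$ and $N/n\to1$. Theorem 3 then gives the entropy condition. Thus $\limsup_{R\uparrow C}E(R)/(C-R)^2\le1/2V$, with strict inequality if the condition fails.

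If the condition holds, then $\liminf_{R\uparrow C}E(R)/(C-R)^2\ge1/2V$. Otherwise, there would be $\xi<1/2V$ and rates $R_m\uparrow C$, each with arbitrarily large $n$ satisfying $-\ln\epsilon^*(n,R_m)\le\xi n(C-R_m)^2$. This would contradict Theorem 1(i). The corollary follows from $E_r(R)\sim(C-R)^2/2V$. ∎

## V. Results

Table I evaluates the threshold for several bottlenecks. A later link whose capacity lies strictly between the two columns does not reduce the capacity of the line, but it causes a second-order loss.

**Table I.** Capacity and threshold, in bits per channel use.

| Bottleneck | $C_e$ | $H_e$ |
|---|---|---|
| Binary symmetric, crossover 0.11 | 0.500 | 1 |
| Binary erasure, erasure probability 0.5 | 0.5 | 1.5 |
| Z-channel, crossover 0.5 | 0.322 | 0.722 |
| 1000-bit packets, erasure probability 0.1 | 900 | 900.469 |

For erasure channels, the difference between the columns is exactly the entropy of the erasure pattern. It is small relative to the capacity for long packets, but not for single bits.

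The order of the links also matters. Take binary symmetric channels with crossover probabilities $0.01$ and $0.11$. If the noisier one is second, the line attains its dispersion. If it is first, the line does not, although the following link has capacity $0.919$, far above $0.500$.

Finally, let the source reach two relays through binary symmetric channels with crossover probability $0.11$. Let the relays reach the destination through links of capacities $0.8$ and $1.4$. The entropy condition fails at the first relay. Adding a link of capacity $0.2$ from the first relay to the second restores it, without changing the capacity of the network.

## VI. Conclusion

Under (A1) and (A2), we have characterized the networks that attain the dispersion and the moderate-deviations constant of their minimum cut. For lines, this determines when the delay amplification factor tends to one without feedback. The receiving side must be able to carry the entropy of the reduced outputs of the cut, and no relaying strategy avoids this requirement.

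Below the threshold we prove a strict loss, but we do not determine its size. Our converse also does not cover Gaussian cut links, cut links that violate (A2), or minimum cuts that are crossed backwards. These remain open here.

## Appendix

*Proof of Lemma 1.* Let $\iota=\ln P(Y^n|U)-\ln P(Y^n)$, and let $v_u=\operatorname{Var}(\iota\mid U=u)$. Define $\iota_j$ in the same way, with $Y_{\sim j}$ in place of $Y^n$. Given $U=u$, the outputs are independent and $\iota_j$ does not depend on $Y_j$. The Efron–Stein inequality [21, Theorem 3.1] therefore gives
$$v_u\le\sum_j\mathbb E[(\iota-\iota_j)^2\mid U=u].$$
Now $\iota-\iota_j=\ln P(Y_j|X_j)-\ln P(Y_j|Y_{\sim j})$. Both logarithms are nonpositive. Averaged over the message, each has second moment at most $|\mathcal Y|$, because $z\ln^2z\le1$ on $[0,1]$. Hence $\frac1M\sum_uv_u\le2|\mathcal Y|n$.

Let $a_u>0$ be the unconditional probability that the decoder outputs $u$, so that $\sum_ua_u\le1$. Given $U=u$, the probability of decoding correctly with $\iota\le\ln(p/2a_u)$ is at most $(p/2a_u)\,a_u=p/2$. Thus $\iota>\ln(p/2a_u)$ with probability at least $p/2$, and Chebyshev's inequality yields
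$$\mathbb E[\iota\mid U=u]\ge\ln\frac p{2a_u}-\sqrt{\frac{2v_u}p}.$$
Averaging over $u$ and applying Jensen's inequality to both terms proves the lemma. ∎
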